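\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\usepackage[ruled,linesnumbered]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{fact}[lemma]{Fact}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\CNOT}{\mathrm{CNOT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mb}{\mathbf}
\newcommand{\cS}{\mathcal{S}}

\title{The optimal CNOT count for Clifford+T circuits\\ on lattice architectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On hardware with restricted connectivity, a Clifford+T circuit must be rewritten so that every CNOT gate acts on neighbouring qubits. For $n$ qubits and $t$ T gates, known methods guarantee $2n(n+t)$ CNOT gates. We find the optimal count to leading order on every periodic lattice of dimension at least two, including the square and heavy-hexagonal lattices. A polynomial-time algorithm uses $(c+o(1))n(n+t)$ CNOT gates, with no ancillas and no additional T gates. No method that uses $O(n+t)$ T gates has a smaller leading constant. The constant $c$ is determined by the growth rate of Clifford circuits on the lattice, and $0.29<c<0.558$ on the square grid. We also obtain optimal leading terms for parity networks and linear reversible circuits. The latter need fewer than $n^2/2$ gates on large square grids, against the previous bound of $2n^2$. Finally, $1.161\,n(n+t)$ CNOT gates suffice asymptotically for Clifford+T circuits on all graphs of diameter $o(n)$.
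\end{abstract}

\section{Introduction}

A quantum processor can apply two-qubit gates only to certain pairs of qubits, and these gates account for much of its noise. The admissible pairs form a \textbf{connectivity graph} $G$, which is often a patch of a planar lattice. A compiler has to rewrite a circuit so that it respects $G$, using as few CNOT gates as it can.

Gheorghiu, Huang, Li, Mosca and Mukhopadhyay \cite{GHLMM} studied this problem for Clifford+T circuits. Their algorithms cut the circuit at its Hadamard gates and rebuild each slice along Steiner trees. Every slice costs $O(n^2)$ CNOT gates for its linear part, in addition to a network for its phases. The evidence for the quality of the constants is experimental.

Explicit guarantees are also available. On any connected graph, $2n^2$ CNOT gates suffice for a linear reversible map \cite{Wu} or a Clifford operator \cite{Laa}. Lazy synthesis \cite{MG} spends one Steiner tree, and so at most $2n$ CNOT gates, on each T gate. Together these give $2n(n+t)$, the best worst-case bound we know for lattices. Counting shows that order $n^2$ is necessary on graphs of bounded degree \cite{Wu}, but it leaves a constant factor undecided. We close this gap for all lattices of dimension at least two.

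\subsection*{Our techniques}

All our algorithms rest on one operation, \emph{localization}. Given $K$ Pauli operators or parities, we change the basis so that they are all supported on $K$ qubits. On a lattice we cut the qubits into small blocks and look up an optimal circuit for each block in a table. The difficulty lies in proving that this matches the counting lower bound. That bound knows only how many cheap circuits there are, and nothing about what they compute.

Our main tool, Proposition \ref{prop:transfer}, turns such a count into an algorithm. Suppose that a region of the device supports $2^\beta$ different operators, each with at most $s$ CNOT gates. We show that, whatever these operators are, each use of one of them can erase about $\beta$ entries of an arbitrary matrix. To arrange this, we add a random matrix to the data and treat the result as a hash function applied to the rows of the operator. Adding a random matrix is expensive. However, one matrix can serve many groups of qubits, and copying it between groups is cheap when distances are small. The Clifford case needs a further step, because the two rows that belong to a qubit must be erased equally far.

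For the lower bound we record the position of each T gate on an extra qubit. This reduces the counting of Clifford+T circuits to the counting of Clifford circuits on a larger patch of the same lattice. The same growth rate therefore governs both bounds.

\subsection*{Our results}

Lattices and their boxes are defined in Section \ref{sec:lattice}. Circuits are compared up to a global phase. The circuits we construct use no ancillas or measurements, and they return every qubit to its own position. All error terms are uniform in $t$ as $n\to\infty$.

\begin{theorem}\label{thm:main}
For every lattice of dimension at least two there are constants $c_1,c_2>0$ such that the following hold on its $n$-qubit boxes.
\begin{enumerate}
\item[(a)] A deterministic polynomial-time algorithm rewrites any Clifford+T circuit with $t$ T gates as a circuit on the box with $t$ T gates and at most
\[(c_2+o(1))\,n(n+t)\]
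CNOT gates. For every $t\ge0$ there is an input for which every equivalent Clifford+T circuit on the box with $O(n+t)$ T gates has at least $(c_2-o(1))\,n(n+t)$ CNOT gates.
\item[(b)] For $0\le t<2^n$, the worst-case CNOT count of a parity network with $t$ parities and a prescribed linear map is
\[c_1\bigl(n^2+t(n-\log_2 t)\bigr)+o\bigl(n(n+t)\bigr).\]
A deterministic algorithm attains this in time polynomial in $n$ and $t$. In particular, linear reversible circuits have worst-case CNOT count $(c_1+o(1))n^2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:square}
On the square grid, $0.24<c_1<0.5$ and $0.29<c_2<0.558$.
\end{theorem}

\begin{theorem}\label{thm:general}
Take any sequence of connected $n$-vertex graphs of diameter $o(n)$. For all large $n$, every Clifford+T circuit with $t$ T gates has an equivalent circuit on the graph with $t$ T gates and at most $1.161\,n(n+t)$ CNOT gates.
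\end{theorem}

On the square grid we thus improve the previous guarantee by a factor greater than $4$ for linear reversible circuits, and greater than $3.5$ for Clifford+T circuits. The number of Hadamard gates does not enter the bounds. The results are asymptotic, and we claim no advantage on the devices of $9$ to $20$ qubits tested in \cite{GHLMM}.

\subsection{Related work}

Steiner-tree elimination for CNOT circuits appears in \cite{KM,NGM,Wu}, and for Clifford operators in \cite{Win,Laa}. Parity networks were introduced in \cite{AAM} and adapted to connectivity graphs in \cite{NGM,GHLMM,VMG}. We take from \cite{MG} the idea of postponing all Clifford corrections to the end. Glos and Salehi \cite{GS} give a heuristic that treats several Pauli operators together.

With unrestricted connectivity, block elimination gives the optimal order $n^2/\log n$ for linear maps \cite{PMH}, and the leading constant is known \cite{AHM,Chr}. Tamiya \cite{Tam} found the leading constants for depth in that setting, using a random shift of low rank. Recent depth bounds for lines and square lattices appear in \cite{GJCM,Mas}.

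The aim of matching a counting bound to leading order goes back to Lupanov \cite{Lup}, and that of sharing one computation among many inputs to Uhlig \cite{Uhl}. Lemma \ref{lem:hash} is an application of the leftover hash lemma \cite{ILL} to a block source \cite{CG}. Lemma \ref{lem:distinct} uses the channel representation of \cite{GKMR} and extends a known single-qubit normal form argument.

\subsection{Organization}

Section \ref{sec:prelim} fixes the models and defines the constants. Section \ref{sec:algo} develops localization and applies it to linear maps, Clifford operators and parity networks. Section \ref{sec:T} treats Clifford+T circuits, proves optimality and bounds the constants. Section \ref{sec:end} concludes. Two auxiliary lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$, and $0\log0=0$. The graph $G=(V,E)$ is connected and has $n$ vertices. A circuit on $G$ may apply a CNOT in either direction along an edge.

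\subsection{Cliffords, Paulis and parities}

We treat two models together, indexed by $q\in\{1,2\}$.

In model $q=1$ the only gate is CNOT. Each qubit $v$ has one coordinate $x_v$, and $\CNOT_{u,v}$ adds $x_u$ to $x_v$. For $A\subseteq V$, let $\Gamma_1(A)$ be the group of invertible linear maps on the coordinates of $A$. Exchanging control and target in every gate of a circuit for $g$ gives a circuit for $g^{-\mathsf T}$.

In model $q=2$ single-qubit Clifford gates are also allowed. A Pauli string is a vector with two coordinates $x_v,z_v$ per qubit. Under conjugation, $\CNOT_{u,v}$ adds $x_u$ to $x_v$ and $z_v$ to $z_u$. The gate H exchanges $x_v$ and $z_v$. The gate $\mathrm{CZ}_{u,v}$ adds $x_u$ to $z_v$ and $x_v$ to $z_u$. Let $\Gamma_2(A)$ be the symplectic group on the coordinates of $A$. An element of this group determines a Clifford operator up to Pauli gates and a phase.

Elements of $\Gamma_q(A)$ act as the identity outside $A$. The standard order formulas give $\log|\Gamma_q(V)|\ge qn^2-2$.

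For a signed Pauli string $P$, put
\[T_P=\tfrac12(I+P)+\tfrac12e^{i\pi/4}(I-P).\]
Write each $T^\dagger$ as $TS^\dagger$ and move the Clifford gates past the T gates. A circuit with $t$ T gates then takes the form
\begin{equation}\label{eq:rot}
U=U_0\,T_{P_t}\cdots T_{P_1},
\end{equation}
where $U_0$ is Clifford. This form is computable in polynomial time \cite{AG,GKMR}.

\begin{definition}[\textbf{Parity network}]
Let $\mathcal F$ be a set of nonzero linear forms on $\F^V$, and let $g\in\Gamma_1(V)$. A parity network for $(\mathcal F,g)$ is a CNOT circuit for $g$ in which every $f\in\mathcal F$ is held by some wire at some time.
\end{definition}

By inserting phase gates and final X gates, one obtains from it any circuit over $\{\CNOT,X,T\}$ with these parities and this linear part \cite{AAM,GHLMM}.

\subsection{The cost of an operator}

The \emph{cost} of an element of $\Gamma_q(V)$ is the least number of CNOT gates in a circuit for it on $G$. An operator $g$ \emph{clears} a set of qubits in a subspace $W\subseteq\F^{qn}$ if all vectors of $gW$ vanish on those qubits. A circuit \emph{exposes} a parity if it leaves that parity on one wire. It exposes a Pauli string if it conjugates the string to $\pm Z$ on one qubit.

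\begin{fact}\label{fact}
Let $X$ consist of $k$ vertices whose pairwise distances are at most $D$.
\begin{enumerate}
\item[(a)] A CNOT, SWAP or (for $q=2$) CZ between two of them costs $O(D)$.
\item[(b)] Every element of $\Gamma_q(X)$ costs $O(k^2+kD)$.
\item[(c)] If $Y\subseteq X$ and $\dim W\le|Y|$, some element of $\Gamma_q(X)$ clears $X\setminus Y$ in $W$. We call this \emph{squeezing} $X$ into $Y$.
\item[(d)] Suppose that a nonzero parity or Pauli string is supported within a tree of $j$ vertices and vanishes on $i$ of them. It can be exposed with $j-1+i$ CNOT gates on that tree.
\end{enumerate}
All these circuits can be found in polynomial time.
\end{fact}

\begin{proof}
For (a), swap along a shortest path and back.

For (b) with $X$ connected, use Steiner elimination \cite{NGM,GHLMM,Wu}. When $q=2$, first write the operator with a constant number of CNOT stages \cite{AG}. For general $X$, swap its qubits into a connected set of $k$ vertices that meets $X$, and swap them back afterwards. Each swap costs $O(k+D)$.

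For (c), note that the groups are transitive on nonzero vectors. Move the $X$-part of the first basis vector of $W$ onto one qubit of $Y$. Using the other qubits, move what remains of the second basis vector onto a second qubit of $Y$, and continue.

For (d), first make every nontrivial Pauli factor equal to $Z$. Fill each vacant vertex from an occupied neighbour with one CNOT. Then remove leaves with one CNOT each.
\end{proof}

\subsection{Lattices and their growth rate}\label{sec:lattice}

A \emph{lattice} of dimension $d\ge2$ is a translation-invariant graph of bounded degree on $\mathbb Z^d\times\Sigma$, where $\Sigma$ is finite. We require that each cell $\{a\}\times\Sigma$ be connected, and that cells differing by a unit vector be joined by an edge. The square, triangular, hexagonal, heavy-hexagonal and square--octagon lattices are examples.

The \emph{box} $Q_w$ is the subgraph induced on $\{1,\dots,w\}^d\times\Sigma$. It has $n_w=|\Sigma|w^d$ vertices and diameter $O(w)=O(\sqrt{n_w})$. Constants in statements about a lattice may depend on that lattice.

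\begin{definition}[\textbf{Growth rate}]
Let $B_q(w,s)$ be the number of elements of $\Gamma_q(Q_w)$ of cost at most $s$ on $Q_w$. Put
\[h_q=\sup_{\delta>0}\ \limsup_{w\to\infty}\ \sup_{s\ge\delta n_w^2}\frac{\log B_q(w,s)}{s},\qquad c_q=\frac q{h_q}.\]
\end{definition}

Thus $h_q$ is the number of bits that one CNOT gate can contribute to a long circuit. Fact \ref{fact}(b) gives $h_q>0$. The following lemma is proved in Appendix \ref{app:count}.

\begin{lemma}\label{lem:count}
The rates $h_q$ are finite. On the square grid, $h_1<4.15$ and $h_2<6.89$.
\end{lemma}

By the definition of $h_q$, for every $\eps>0$, all large $w$ and all $s\ge0$,
\begin{equation}\label{eq:ball}
\log B_q(w,s)\le(h_q+\eps)(s+\eps n_w^2).
\end{equation}

\section{Synthesis with connectivity constraints}\label{sec:algo}

We first show that any large family of cheap operators gives an efficient localization circuit. We then derive an algorithm for lattices and use it for synthesis.

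\subsection{Localization from an arbitrary family of circuits}

The next lemma, proved in Appendix \ref{app:hash}, says that any set of matrices can be used to write almost as many bits as its size allows.

\begin{lemma}\label{lem:hash}
Let $\cS$ be a nonempty set of $r\times r$ binary matrices, with $r\ge2$. There are integers $0\le\eta_1,\dots,\eta_r\le r$ with
\[\sum_i\eta_i\ge\log|\cS|-O(r\log r)\]
that have the following property. If $\mb R,\mb R'$ are independent uniform $r\times r$ matrices, then with probability at least $1-1/r$ some $g\in\cS$ satisfies $(g\mb R)_{ij}=\mb R'_{ij}$ for all $i$ and all $j\le\eta_i$.
\end{lemma}

\begin{proposition}\label{prop:transfer}
For all $\delta,\eps\in(0,1]$ there is a constant $C$ such that the following holds. Let $X\subseteq V$ have $m\ge C$ vertices, and let $G$ have diameter $D\le m/C$. Let $\cS\subseteq\Gamma_q(X)$ consist of operators of cost at most $s$, where
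\[s\ge\delta m^2,\qquad\beta:=\log|\cS|\ge\delta m^2.\]
Then there is an even $K\in[m,Cm]$ with this property. Whenever $Y\subseteq A\subseteq V$, $|Y|=K$ and $\dim W\le K$, some element of $\Gamma_q(A)$ clears $A\setminus Y$ in $W$ at cost at most
\[(1+\eps)\frac{qs}{\beta}K|A|+Cm^2.\]
\end{proposition}

\begin{proof}
Let $\theta>0$ be small in terms of $\eps$, and put
\[r=qm,\qquad N=\Bigl\lceil\frac1{\theta\delta}\Bigr\rceil,\qquad u=\Bigl\lfloor\frac{\theta\delta m}2\Bigr\rfloor,\qquad K=2\Bigl\lceil\frac1\theta\Bigr\rceil r.\]
Take $C$ so large that $K\le Cm$, $N<r$, $u\ge\theta\delta m/4$ and $D\le\theta\delta m$. We also require that Lemma \ref{lem:hash} give $\sum_i\eta_i\ge(1-\theta)\beta$.

Replace $W$ by its projection to $A$, of dimension $k\le K$. We may assume $k\ge1$. Write a basis as the columns of a matrix with $q$ rows for each qubit of $A$. Gates act on this matrix by row operations.

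\medskip\noindent\emph{Step 1: pivots.}
Choose a set $\Pi\subseteq A$ of $k$ qubits whose rows have rank $k$. If $q=1$, their $x$-rows are independent.

If $q=2$, a uniform element of $\Gamma_2(\Pi)$ sends a given nonzero vector on $\Pi$ to one with zero $x$-part with probability $(2^k-1)/(4^k-1)=1/(2^k+1)$. The projection of $W$ to $\Pi$ has $2^k-1$ nonzero vectors. By the union bound, some element makes the $x$-rows of $\Pi$ independent. We apply it at cost $O(K^2+KD)$.

In both cases, choose the basis of $W$ so that these $x$-rows form the identity matrix. We call the qubits of $\Pi$ \emph{pivots}. Until the final squeeze they serve only as controls, so their $x$-rows do not change.

\medskip\noindent\emph{Step 2: shifts.}
A \emph{tile} is an ordered list of $m$ non-pivot qubits of $A$. Given $0\le p<k$, its \emph{window} is the $r\times r$ matrix formed by its rows in columns $p+1,\dots,p+r$. If $p+r>k$, pad the window with dummy columns. Row operations treat columns separately, so shifts of dummy columns need not be carried out.

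We claim that a given matrix $\mb R$ can be added to the windows of $N$ disjoint tiles at cost $O(m^2+NmD)$, without changing any other entry of a non-pivot row.

For the $x$-rows of one tile, use CNOT gates from pivots $p+1,\dots,p+r$ to the tile. This operator acts on at most $3m$ qubits, so it costs $O(m^2+mD)$. Before and after it, apply a CNOT from each qubit of this tile to the corresponding qubit of every other tile. The combined CNOT circuit adds the same pivot parities to all $N$ tiles. It therefore equals a circuit with only pivots as controls and only tile qubits as targets, and so it leaves the $z$-rows of the tiles unchanged. For the $z$-rows, conjugate this construction by H on the tile qubits. This proves the claim.

\medskip\noindent\emph{Step 3: writing.}
Consider $N$ disjoint tiles whose rows vanish in the first $p$ columns. Let their windows be $\mb M_1,\dots,\mb M_N$, and let $\mb E_1,\dots,\mb E_N$ be arbitrary target matrices.

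For independent uniform $\mb R,\mb R'$, each pair $(\mb M_a+\mb R,\mb E_a+\mb R')$ is uniform. Since $N<r$, one choice of $(\mb R,\mb R')$ satisfies the conclusion of Lemma \ref{lem:hash} for all $N$ pairs. Let $g_1,\dots,g_N\in\cS$ be the resulting operators. Shift by $\mb R$, apply $g_a$ to tile $a$, and shift by $\mb R'$. Window $a$ becomes
\[g_a(\mb M_a+\mb R)+\mb R',\]
which agrees with $\mb E_a$ in the first $\eta_i$ entries of row $i$. The first $p$ columns of these tiles are still zero.

To apply $g_a$, swap the tile into $X$ and afterwards undo the swaps. This costs $s+O(mD)$ and acts trivially outside the tile. Since $m^2\le\theta Ns$ and $mD\le\theta s$, the whole step costs
\[Ns+O(m^2+NmD)=(1+O(\theta))Ns.\]

\medskip\noindent\emph{Step 4: a round.}
A round acts on $qN$ tiles whose rows vanish in the first $p$ columns. We say that a qubit \emph{gains} $\alpha$ if all its rows then vanish in the first $p+\alpha$ columns. For $q=1$ we write zero targets, and the $i$-th qubit of each tile gains $\eta_i$.

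For $q=2$, let $\alpha$ and $\gamma$ be the values of $\eta$ for the $x$-row and the $z$-row at a given position in a tile. We may assume $\alpha\ge\gamma$. Indeed, following every member of $\cS$ by H at that position costs nothing and exchanges the two values.

Pair the first $N$ tiles with the other $N$, and let $v,v'$ occupy the same position in a pair. Write zero targets on the first $N$ tiles. Then write on the others, taking the current row $z_v$ as the target for $x_{v'}$, and zero as the target for $z_{v'}$. Within the window we now have
\[x_v=0,\quad x_{v'}=z_v\quad\text{on the first $\alpha$ entries},\qquad z_v=z_{v'}=0\quad\text{on the first $\gamma$ entries}.\]
Apply $\mathrm{CZ}_{v,v'}$. The rows of $v$ become $x_v$ and $z_v+x_{v'}$, so $v$ gains $\alpha$. The rows of $v'$ become $x_{v'}$ and $z_{v'}+x_v$, so $v'$ gains $\gamma$. All these CZ gates together cost $O(NmD)$.

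In either model, a round costs $(1+O(\theta))qNs$. Its gains sum to $N\sum_i\eta_i\ge(1-\theta)N\beta$.

\medskip\noindent\emph{Step 5: the schedule.}
Give each non-pivot qubit $v$ a counter $f(v)$, initially zero. We maintain that $f(v)$ is a multiple of $u$ and that the rows of $v$ vanish in the first $\min(f(v),k)$ columns.

While some $p<k$ is the counter value of at least $qNm$ qubits, run a round on $qNm$ of them. Increase each of their counters by its gain, rounded down to a multiple of $u$. Rounding loses at most $Nru\le\theta N\beta$ in total. Each round therefore increases the sum of the counters by at least $(1-2\theta)N\beta$. No counter exceeds $K+r\le(1+\theta)K$. Hence there are at most
\[\frac{(1+\theta)K|A|}{(1-2\theta)N\beta}\]
rounds, and they cost $(1+O(\theta))(qs/\beta)K|A|$ in all.

When the process stops, at most $qNm\lceil K/u\rceil=O_{\theta,\delta}(m)$ non-pivot qubits have a nonzero row. Squeeze these, together with $\Pi$ and $Y$, into $Y$. This and Step 1 cost $O_{\theta,\delta}(m^2)$. Choosing $\theta$ small and then $C$ large completes the proof.
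\end{proof}

\subsubsection*{Remark}
The procedures of \cite{KM,NGM,GHLMM,Wu} use specific circuits whose effect on a column is known exactly. Here nothing is assumed about $\cS$ beyond its size and cost. We may therefore take \emph{all} operators of cost at most $s$, which is the set that the lower bound counts.

\subsection{Localization on a lattice}

\begin{definition}[\textbf{Localization rate}]\label{def:rate}
A sequence of graphs of diameter $o(n)$ has localization rate $\kappa$ in model $q$ if each graph has a vertex ordering and an even batch size $2\le K=o(n)$ with the following property. For every initial segment $A$ of the ordering, every $Y\subseteq A$ with $|Y|=K$, and every $W$ with $\dim W\le K$, some element of $\Gamma_q(A)$ clears $A\setminus Y$ in $W$ at cost at most $\kappa K|A|+o(Kn)$. The error term is uniform in $A,Y,W$.
\end{definition}

For even $2\le K\le n_w$, fix a set of $K$ vertices in $Q_w$. Let $L_q(w,K)$ be the worst-case cost on $Q_w$ of clearing all other vertices in a subspace of dimension at most $K$.

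By Fact \ref{fact}(b), there is a constant $C_0$ such that any operator on $2K$ qubits in two adjacent boxes with sides in $[w,2w)$ costs at most $C_0(K^2+Kw)$. Put
\[\kappa_q(w,K)=\frac{L_q(w,K)+C_0(K^2+Kw)}{Kn_w}.\]

\begin{lemma}\label{lem:inf}
$\inf_{w,K}\kappa_q(w,K)\le c_q$.
\end{lemma}

\begin{proof}
Fix $0<\eps<\min(1,h_q/2)$. By the definition of $h_q$, there is a $\delta>0$ such that, for infinitely many $w$, some $s\ge\delta n_w^2$ satisfies $\log B_q(w,s)\ge(h_q-\eps)s$. For these $w$, let $m=n_w$ and let $\cS$ be the set counted by $B_q(w,s)$. After decreasing $\delta$, both size conditions of Proposition \ref{prop:transfer} hold. Let $C$ be the constant that it provides.

Fix an integer $b$ with $b^d\ge C$, and take $X=Q_w$ inside $G=Q_{bw}$. The diameter of $G$ is $O(bw)=o(m)$, because $d\ge2$. So the proposition applies for large $w$, with $A=V$ and $|A|=b^dm$. It gives $K\in[m,Cm]$ with
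\[\kappa_q(bw,K)\le\frac{(1+\eps)q}{h_q-\eps}+O(C/b^d)+o(1).\]
The constant $C$ does not depend on $b$. Let $w\to\infty$, then $b\to\infty$, and then $\eps\to0$.
\end{proof}

Now let the device be $Q_\ell$, with $n=n_\ell$. Choose $(w,K)$ to minimize $\kappa_q(w,K)$ subject to $n_w\le(\log n)^{1/3}$. The relevant groups and sets of subspaces have $2^{O(n_w^2)}=n^{o(1)}$ elements. Exhaustive shortest-path search therefore finds $(w,K)$, and a table of optimal circuits, in polynomial time.

Cut $Q_\ell$ into rectangular blocks of side $w$, and absorb the remainder in each direction into the last layer. All sides then lie in $[w,2w)$. All but $O(\ell^{d-1})$ blocks are translates of $Q_w$, and we call these \emph{regular}. Order the blocks along a snake, so that consecutive blocks are adjacent. Order the qubits block by block.

\begin{algorithm}[ht]
\caption{LOCALIZE}\label{alg:loc}
\KwIn{An initial segment $A$, a set $Y\subseteq A$ of $K$ qubits, and a subspace $W$ with $\dim W\le K$.}
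\KwOut{A circuit that clears $A\setminus Y$ in $W$.}
\For{each block contained in $A$, in order}{
Clear all but $K$ qubits of the block. Use the table if the block is regular, and Fact \ref{fact}(b,c) otherwise\;
Squeeze the $K$ remaining qubits of the previous block, if any, together with those of this block, into those of this block\;
}
Squeeze the $O(n_w)$ uncleared qubits of $A$, together with $Y$, into $Y$\;
\end{algorithm}

\begin{lemma}\label{lem:loc}
The boxes of a lattice have localization rate $c_q$, with $K\le(\log n)^{1/3}$. Algorithm \ref{alg:loc} finds the circuits in polynomial time.
\end{lemma}

\begin{proof}
We update $W$ after each operation. Every operation acts trivially on the qubits already cleared, except for the last, which may use those in $Y$. Hence the algorithm is correct.

There are at most $|A|/n_w$ regular blocks in $A$, and each costs at most $\kappa_q(w,K)Kn_w$. The other blocks cost $O(\ell^{d-1}n_w^2)=o(n)$ together. The last squeeze costs $O(n_w^2+n_w\ell)=o(n)$. Finally, Lemma \ref{lem:inf} gives $\kappa_q(w,K)\le c_q+o(1)$.
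\end{proof}

\subsection{Synthesis of linear reversible and Clifford circuits}

We eliminate rows and columns in batches, as RowCol \cite{Wu} and its Clifford analogue \cite{Win} do one qubit at a time.

\begin{lemma}\label{lem:group}
If the localization rate in model $q$ is $\kappa$, then every element of $\Gamma_q(V)$ costs at most $(\kappa+o(1))n^2$. On a lattice the circuit can be found in polynomial time.
\end{lemma}

\begin{proof}
We reduce the given matrix $\mb M$ to the identity and then invert the circuit. At each stage $\mb M\in\Gamma_q(A)$ for an initial segment $A$. Once $|A|<2K$, we finish by Fact \ref{fact}(b).

Suppose $q=2$. Let $Y$ be the last $K$ qubits of $A$, and let $J$ be the last $K/2$. Localize the $K$ columns belonging to $J$ into $Y$. These columns have the same symplectic products as the corresponding unit vectors. By Witt's extension theorem, an element of $\Gamma_2(Y)$ turns them into those unit vectors. The matrix now fixes the coordinate space of $J$ pointwise, so it preserves the symplectic complement. It therefore lies in $\Gamma_2(A\setminus J)$.

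Suppose $q=1$. Let $J$ be the last $K$ qubits of $A$. Localize their columns into $J$, and apply an element of $\Gamma_1(J)$, to reach
\[\mb M=\begin{pmatrix}\mb M'&0\\ \mb F&I\end{pmatrix}.\]
Let $g\in\Gamma_1(A\setminus J)$ localize the column space of $(\mb F\mb M'^{-1})^{\mathsf T}$ into a set $Y\subseteq A\setminus J$ of $K$ qubits. Apply $g^{-\mathsf T}$, which has the same cost. This replaces $\mb F\mb M'^{-1}$ by $\mb F\mb M'^{-1}g^{\mathsf T}$, whose columns outside $Y$ vanish. Every row of $\mb F$ is thus a sum of rows of the new $\mb M'$ indexed by $Y$. An element of $\Gamma_1(Y\cup J)$ removes $\mb F$, leaving a matrix in $\Gamma_1(A\setminus J)$.

In both models we use one localization for every $K/2$ qubits removed. The values of $K|A|$ sum to $n^2+O(Kn)$. There are $O(n/K)$ stages, and each has additional cost $o(Kn)+O(K^2+KD)=o(Kn)$, where $D$ is the diameter.
\end{proof}

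\subsection{Synthesis of parity networks}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}(b)]
The case $t=0$ follows from Lemmas \ref{lem:loc} and \ref{lem:group}. For $t\ge1$, put $b=\max(0,\lfloor\log t-2\log n\rfloor)$. Let $A$ be the first $n-b$ qubits. Since $t<2^n$, we have $|A|\ge K$ for large $n$. Group the parities by their coefficients outside $A$. There are at most $2^b\le1+t/n^2$ groups.

We express the parities in terms of the current wire values. Applying $g^{-\mathsf T}$ to the wires multiplies their coefficient vectors by $g$, so localization applies to these vectors. We keep the current linear map block diagonal with respect to $A$ and $V\setminus A$. The members of a group then continue to have the same part outside $A$.

For each group, first expose this common part, if it is nonzero. At most $n$ long-range CNOT gates between qubits of $V\setminus A$ suffice, at cost $O(n\ell)$. Then process the group in batches of at most $K$ parities. Localize the $A$-parts of a batch. Each of its parities is now a sum of at most $K+1$ wires. We compute and uncompute each sum, at cost $O(K^2\ell)=o(n)$ for the batch.

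There are at most $t/K+2^b$ batches. The total cost is at most
\[c_1t(n-b)+o(tn)+2^b\,O(Kn+n\ell)\le c_1t(n-\log t)+o(n(n+t)).\]
Lemma \ref{lem:group} corrects the final linear map with $(c_1+o(1))n^2$ further gates.
\end{proof}

\section{Synthesis of circuits over $\{\CNOT,X,T,H\}$}\label{sec:T}

\subsection{Re-synthesis in batches}

Algorithm \ref{alg:opt} slices the sequence of rotations in \eqref{eq:rot}. As in \cite{MG}, the changes of basis accumulate in a Clifford operator $U_1$, which is corrected only at the end.

\begin{algorithm}[ht]
\caption{BATCH-SYNTH}\label{alg:opt}
\KwIn{A Clifford+T circuit and a connectivity graph $G$.}
\KwOut{An equivalent circuit on $G$ with the same number of T gates.}
Compute $U_0,P_1,\dots,P_t$ as in \eqref{eq:rot}. Set $U_1\leftarrow I$ and fix a connected set $Y$ of $K$ qubits\;
\For{each batch of at most $K$ consecutive indices $j$}{
Append a Clifford circuit $U'$ that localizes the span of the strings $U_1P_jU_1^\dagger$ into $Y$\;
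$U_1\leftarrow U'U_1$\;
For each $j$ in order, expose $U_1P_jU_1^\dagger$ within $Y$ with sign $+$, apply T, and undo the exposing circuit\;
}
Append a circuit for $U_0U_1^\dagger$, using Lemma \ref{lem:group} and Pauli gates\;
\end{algorithm}

\begin{lemma}\label{lem:opt}
If the localization rate in model $2$ is $\kappa$, Algorithm \ref{alg:opt} uses at most $(\kappa+o(1))n(n+t)$ CNOT gates.
\end{lemma}

\begin{proof}
We have $T_{U_1PU_1^\dagger}U_1=U_1T_P$. After $j$ rotations the output circuit therefore equals $U_1T_{P_j}\cdots T_{P_1}$, which proves correctness.

By Fact \ref{fact}(d), each rotation within $Y$ costs $O(K)$. A batch thus costs $\kappa Kn+o(Kn)+O(K^2)=(\kappa+o(1))Kn$. There are at most $t/K+1$ batches, and the last line costs $(\kappa+o(1))n^2$.
\end{proof}

Together with Lemma \ref{lem:loc}, this proves the upper bound in Theorem \ref{thm:main}(a).

\subsection{Optimality}

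A \emph{mark} in a circuit of model $q$ is a choice of a wire $v$ and a time. For $q=1$, its \emph{axis} is the parity held there. For $q=2$, its axis is $U^\dagger Z_vU$, where $U$ is the part of the circuit before the mark. The \emph{record} of a marked circuit consists of its operator and its list of axes. If we regard T gates as marks in a Clifford circuit, then by \eqref{eq:rot} the record determines the unitary.

\begin{lemma}\label{lem:flag}
Replace the $j$-th mark by a CNOT from the marked wire to a new qubit, the $j$-th \emph{flag}. The resulting element of $\Gamma_q$ determines the record, up to signs when $q=2$.
\end{lemma}

\begin{proof}
For $q=1$, the original wires undergo the original map, and the $j$-th axis is added to flag $j$.

For $q=2$, conjugate a Pauli string backwards through the circuit. A flag gate changes its part on the original qubits only if the string has a $z$-component on that flag. Each flag is touched once. A string on the original qubits therefore reveals the action of the original Clifford operator, and $Z$ on flag $j$ reveals the $j$-th axis.
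\end{proof}

\begin{lemma}\label{lem:records}
For every $\eps>0$, all large $\ell$, and all $s,t\ge0$, circuits on $Q_\ell$ with at most $s$ CNOT gates and at most $t$ marks have at most
\[2^{(h_q+\eps)s+\eps n(n+t)}\]
different records, where $n=n_\ell$.
\end{lemma}

\begin{proof}
Cut the circuit into at most $1+s/n^2+t/n$ pieces, each with at most $n^2$ CNOT gates and at most $n$ marks. The records of the pieces determine the record of the whole circuit.

Consider a piece with $\sigma$ CNOT gates. Place its flags at fixed vertices of $Q_{2\ell}\setminus Q_\ell$. The flagged operator costs at most $\sigma+O(n\ell)=\sigma+o(n^2)$. The signs and the number of marks have $2^{O(n)}$ possible values. Fix $\eps'\in(0,1)$. By Lemma \ref{lem:flag} and \eqref{eq:ball}, for large $\ell$ the piece has at most
\[2^{O(n)}B_q\bigl(2\ell,\sigma+o(n^2)\bigr)\le2^{(h_q+\eps')\sigma+O(\eps')n^2}\]
possible records.

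Multiply over the pieces. The choices of their number and of their values of $\sigma$ contribute a factor $2^{O(\log n)}$ per piece. The logarithm of the total is at most $(h_q+\eps')s+O(\eps')(n^2+s+nt)$. Take $\eps'$ small enough.
\end{proof}

We also need many distinct unitaries for every value of $t$.

\begin{lemma}\label{lem:distinct}
For all $n\ge1$ and $t\ge0$, at least $2^{2n(n+t)-t}$ unitaries, distinct up to phase, have circuits with $t$ T gates.
\end{lemma}

\begin{proof}
Consider $U=T_{P_t}\cdots T_{P_1}U_0$, where $U_0$ is Clifford and the $P_j$ are non-identity Pauli strings with sign $+$. Require consecutive strings to anticommute. There are at least $(4^n/2)^t\,2^{2n^2}$ choices. We show that $U$ determines the choice.

Let $\widehat U$ be the matrix of conjugation by $U$ in the basis $(e_Q)$ of Pauli strings. In subscripts, products of strings are taken without phases. The matrix $\widehat{U_0}$ is a signed permutation. The matrix $\widehat{T_P}$ fixes $e_Q$ if $P$ and $Q$ commute, and otherwise sends it to $(e_Q\pm e_{PQ})/\sqrt2$. Thus $\sqrt2\,\widehat{T_P}$ has entries in $\mathbb Z[\sqrt2]$. Modulo $\sqrt2$ it becomes the $\F$-linear map
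\[N_Pe_Q=\begin{cases}e_Q+e_{PQ}&\text{if $P$ and $Q$ anticommute},\\0&\text{otherwise}.\end{cases}\]
If $P'$ anticommutes with $P$, then it anticommutes with exactly one of $Q$ and $PQ$. Calling that one $Q'$, we obtain
\[N_{P'}(e_Q+e_{PQ})=e_{Q'}+e_{P'Q'}.\]
For $t\ge1$, induction shows that $(\sqrt2)^t\widehat U$ is nonzero modulo $\sqrt2$, and that each of its nonzero columns has the form $e_Q+e_{P_tQ}$. Hence $U$ determines $P_t$. Removing $T_{P_t}$ and repeating recovers all the strings, and finally $U_0$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:main}]
For (a), fix $\eps>0$ and a constant $a$. Consider circuits with at most $a(n+t)$ T gates and at most $(c_2-\eps)n(n+t)$ CNOT gates. Since $h_2c_2=2$, Lemma \ref{lem:records} shows that for large $n$ they implement at most
\[2^{(2-\eps h_2/2)n(n+t)}\]
unitaries. This is an exponentially small fraction of those in Lemma \ref{lem:distinct}.

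For (b), the number of pairs $(\mathcal F,g)$ with $|\mathcal F|=t$ is at least
\[2^{n^2-2}\binom{2^n-1}{t}\ge2^{n^2+t(n-\log t)-t-2}.\]
Mark one appearance of each parity in a network. Its record then determines $(\mathcal F,g)$. Since $h_1c_1=1$, Lemma \ref{lem:records} shows that networks with at most $c_1(n^2+t(n-\log t))-\eps n(n+t)$ gates serve an exponentially small fraction of the pairs.
\end{proof}

\subsubsection*{Remark}
The proof shows that our algorithms are within the stated error of the optimum on almost all of the inputs counted. It also answers, to leading order, the question of how much is gained by choosing the initial placement of the qubits, which \cite{GHLMM} leaves aside. Free input and output placements multiply the count by only $2^{O(n\log n)}$, so they cannot lower the constants. Nor can clean ancillas in a box of $O(n)$ vertices, because Lemma \ref{lem:records} applies to that box too.

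\subsection{Explicit constants}

By Proposition \ref{prop:transfer}, it is enough to exhibit many distinct cheap operators. We obtain them from flags.

\begin{lemma}\label{lem:sweep}
Let $G$ have diameter $D$. Let $\mathcal V$ be a set of nonzero parities ($q=1$) or Pauli strings ($q=2$) on $X_0\subseteq V$. Suppose that each is exposed by an element of $\Gamma_q(X_0)$ of cost at most $\sigma$. Then on $X_0$ and any $k$ further qubits there are $|\mathcal V|^k$ distinct operators of cost at most $k(\sigma+O(D))$.
\end{lemma}

\begin{proof}
Fix an exposing circuit for each member of $\mathcal V$. Given $(v_1,\dots,v_k)\in\mathcal V^k$, apply these circuits in turn. After the $j$-th, apply a CNOT from its output wire to flag $j$. By Lemma \ref{lem:flag}, the resulting operator determines all the axes up to sign. The first axis is $v_1$. Once $v_1,\dots,v_{j-1}$ are known, so are their circuits, and then the $j$-th axis determines $v_j$.
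\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
The lower bounds follow from Lemma \ref{lem:count}. For the upper bounds, let $A_j$ be the number of connected $j$-vertex subsets of $\mathbb Z^2$ up to translation, that is, of fixed polyominoes. The limit $\lambda=\lim A_j^{1/j}$ exists \cite{Kla}, and $\lambda>4.0025$ \cite{BRS}.

Fix $j$. In each polyomino choose an entry in its leftmost column and an exit in its rightmost column. At least $A_j/(2j^2)$ polyominoes share the same width $a$ and the same height difference between entry and exit. Form a chain of these, reflecting every second one in a horizontal axis. Place each entry immediately to the right of the preceding exit. The chain is connected and stays in a strip of height $4j$. It determines its members, since they occupy fixed disjoint ranges of columns.

In the lower half of $Q_w$, place $\lfloor w/(8j)\rfloor$ such strips. Each chain starts in column $2$ and has $\lfloor(w-1)/a\rfloor$ members. Add the first column of the lower half to connect the chains. In total there are $J=\Theta(w^2)$ independently chosen polyominoes, and the connected set has at most $Jj+w$ vertices.

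Let $\mathcal V$ consist of all parities or Pauli strings whose support is exactly such a set. For $q=2$, each vertex can carry $X$, $Y$ or $Z$. Hence
\[\log|\mathcal V|\ge J\log\frac{A_j}{2j^2}+(q-1)Jj\log3.\]
By Fact \ref{fact}(d), we may take $\sigma=Jj+w$. Apply Lemma \ref{lem:sweep} with $k=\lfloor w^2/4\rfloor$ flags in the upper half. The resulting cost bound is $s=(1+o(1))kJj=\Theta(n_w^2)$. Therefore
\[h_q\ge\frac1j\log\frac{A_j}{2j^2}+(q-1)\log3.\]
Letting $j\to\infty$ gives $c_1\le1/\log\lambda<0.5$ and $c_2\le2/\log(3\lambda)<0.558$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $D=o(n)$ be the diameter. Put $j=\lceil\sqrt{nD}\,\rceil$ and $m=2j$, so that $D=o(m)$ and $m=o(n)$. Take a subtree with $j$ vertices, and use $j$ other vertices as flags.

Let $\mathcal V$ consist of the Pauli strings on the tree with exactly $i=\lfloor0.09j\rfloor$ identity factors. For large $j$, Stirling's formula gives
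\[\log|\mathcal V|=\log\binom ji+(j-i)\log3\ge1.8787\,j.\]
By Fact \ref{fact}(d), we may take $\sigma=1.09j$. Lemma \ref{lem:sweep} yields a family on $m$ qubits with
\[\beta\ge1.8787\,j^2,\qquad s=(1.09+o(1))j^2.\]
Thus $2s/\beta<1.1604$ for large $n$. Apply Proposition \ref{prop:transfer} with a small fixed $\eps$. Its batch size is $K=\Theta(m)=o(n)$, and its additive term is $O(m^2)=o(Kn)$. So the graphs have localization rate $1.1605$, and Lemma \ref{lem:opt} completes the proof.
\end{proof}

\section{Conclusion}\label{sec:end}

On every lattice of dimension at least two, the counting bound for the CNOT count is attained to leading order in polynomial time. This holds for Clifford+T circuits with $O(n+t)$ T gates allowed in the output, for parity networks, and for linear reversible circuits.

Several questions remain. We have no closed form for $c_1$ or $c_2$, and no rate of convergence for the error terms. Our tables are built for blocks that grow very slowly with $n$, so a practical version would need further work. Theorem \ref{thm:general} asserts only the existence of the circuits, and we do not claim that its constant is optimal. Finally, sharing a shift between tiles requires cheap transport. The method therefore does not apply to lines or ladders, whose diameter is linear in $n$.

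\begin{thebibliography}{99}
\small
\bibitem{AG} S.~Aaronson and D.~Gottesman. Improved simulation of stabilizer circuits. \emph{Phys. Rev. A} 70, 052328, 2004.
\bibitem{AAM} M.~Amy, P.~Azimzadeh and M.~Mosca. On the controlled-NOT complexity of controlled-NOT-phase circuits. \emph{Quantum Sci. Technol.} 4, 015002, 2018.
\bibitem{AHM} D.~Andr\'en, L.~Hellstr\"om and K.~Markstr\"om. On the complexity of matrix reduction over finite fields. \emph{Adv. Appl. Math.} 39, 2007.
\bibitem{BRS} G.~Barequet, G.~Rote and M.~Shalah. $\lambda>4$: an improved lower bound on the growth constant of polyominoes. \emph{Commun. ACM} 59(7), 88--95, 2016.
\bibitem{CF} P.~Cartier and D.~Foata. \emph{Probl\`emes combinatoires de commutation et r\'earrangements}. Lecture Notes in Mathematics 85, Springer, 1969.
\bibitem{CG} B.~Chor and O.~Goldreich. Unbiased bits from sources of weak randomness and probabilistic communication complexity. \emph{SIAM J. Comput.} 17, 1988.
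\bibitem{Chr} D.~Christofides. The asymptotic complexity of matrix reduction over finite fields. arXiv:1406.5826.
\bibitem{GHLMM} V.~Gheorghiu, J.~Huang, S.~M.~Li, M.~Mosca and P.~Mukhopadhyay. Reducing the CNOT count for Clifford+T circuits on NISQ architectures. arXiv:2011.12191.
\bibitem{GS} A.~Glos and \"O.~Salehi. A generic multi-Pauli compilation framework for limited connectivity. arXiv:2412.06909.
\bibitem{GKMR} D.~Gosset, V.~Kliuchnikov, M.~Mosca and V.~Russo. An algorithm for the T-count. \emph{Quantum Inf. Comput.} 14, 2014.
\bibitem{GJCM} T.~Goubault de Brugi\`ere, A.~Javadi-Abhari, T.~Cam and S.~Martiel. Shallow Cliffords and stabilizer states on the line. arXiv:2612.39560.
\bibitem{ILL} R.~Impagliazzo, L.~Levin and M.~Luby. Pseudo-random generation from one-way functions. \emph{STOC}, 1989.
\bibitem{KM} A.~Kissinger and A.~Meijer-van de Griend. CNOT circuit extraction for topologically-constrained quantum memories. arXiv:1904.00633.
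\bibitem{Kla} D.~A.~Klarner. Cell growth problems. \emph{Canad. J. Math.} 19, 1967.
\bibitem{Laa} T.~Laakkonen. Clifford circuit synthesis for distributed quantum architectures with arbitrary network topology. arXiv:2608.13543.
\bibitem{Lup} O.~B.~Lupanov. On an approach to the synthesis of control systems: the principle of local coding. \emph{Problemy Kibernetiki} 14, 1965.
\bibitem{MG} S.~Martiel and T.~Goubault de Brugi\`ere. Architecture aware compilation of quantum circuits via lazy synthesis. \emph{Quantum} 6, 729, 2022.
\bibitem{Mas} D.~Maslov. Shallow Clifford circuits on square lattices. arXiv:2611.19671.
\bibitem{NGM} B.~Nash, V.~Gheorghiu and M.~Mosca. Quantum circuit optimizations for NISQ architectures. arXiv:1904.01972.
\bibitem{PMH} K.~N.~Patel, I.~L.~Markov and J.~P.~Hayes. Optimal synthesis of linear reversible circuits. \emph{Quantum Inf. Comput.} 8, 2008.
\bibitem{Tam} S.~Tamiya. The worst-case depth of Clifford circuits is asymptotically $4n/\log_2n$. arXiv:2612.11583.
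\bibitem{Uhl} D.~Uhlig. On the synthesis of self-correcting schemes from functional elements with a small number of reliable elements. \emph{Math. Notes} 15, 1974.
\bibitem{VMG} V.~Vandaele, S.~Martiel and T.~Goubault de Brugi\`ere. Phase polynomials synthesis algorithms for NISQ architectures and beyond. arXiv:2104.00934.
\bibitem{Win} D.~Winderl, Q.~Huang, A.~Meijer-van de Griend and R.~Yeung. Architecture-aware synthesis of stabilizer circuits from Clifford tableaus. arXiv:2309.08972.
\bibitem{Wu} B.~Wu, X.~He, S.~Yang, L.~Shou, G.~Tian, J.~Zhang and X.~Sun. Optimization of CNOT circuits on limited connectivity architecture. arXiv:1910.14478.
\end{thebibliography}

\appendix
\section{Counting circuits: proof of Lemma \ref{lem:count}}\label{app:count}

We use the Cartier--Foata normal form \cite{CF}. Similar counts appear in \cite{Chr,Wu}.

For $q=1$, the generators are the CNOT gates on edges. For $q=2$, they are the nine elements of $\Gamma_2$ on each edge obtained by conjugating CZ with single-qubit Clifford gates. Each is specified by a non-identity Pauli operator at each end of the edge. Moving single-qubit gates to the end writes any operator of cost at most $s$ as a product of at most $s$ generators and one of $6^{n_w}$ local layers. In both models the generators are involutions. Each fails to commute with at most a constant number $\Delta\ge2$ of others.

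Take a shortest word for a product of generators. Give each letter a level, equal to one plus the largest level of an earlier letter that does not commute with it, or $1$ if there is none. Sorting by level preserves the product. Letters on one level commute, and they are distinct because the word is shortest.

Every letter on level $i+1$ fails to commute with some letter on level $i$. If level $i$ has $k$ letters, level $i+1$ is therefore a subset of a known list of at most $\Delta k$ generators. For integer $s$, the word is determined by its first level and a binary string of length $\Delta s$ with at most $s$ ones. The entropy bound for binomial sums gives
\[B_q(w,s)\le2^{O(n_w)}\sum_{j\le s}\binom{\Delta s}{j}\le2^{O(n_w)+s\varphi(\Delta)},\qquad\varphi(\Delta)=\Delta\log\Delta-(\Delta-1)\log(\Delta-1).\]
Hence $h_q\le\varphi(\Delta)$.

On the square grid, $\CNOT_{u,v}$ fails to commute only with gates that have control $v$ or target $u$. There are at most $4+4-1=7$ of these, and $\varphi(7)<4.15$.

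For $q=2$, two generators commute if they have the same Pauli operator on every shared qubit. This leaves at most $8$ generators on the same edge, and $2\cdot3$ on each of the six adjacent edges. So $\Delta=44$ is valid, and $\varphi(44)<6.89$.\qed

\section{Hashing the rows: proof of Lemma \ref{lem:hash}}\label{app:hash}

View $\cS$ as the leaves of a tree whose nodes at depth $i$ are the distinct lists of first $i$ rows. Each internal node has between $1$ and $2^r$ children. We first prune this tree to make it regular.

For $i=r,r-1,\dots,1$, classify the nodes at depth $i-1$ by the value of $\lfloor\log(\text{number of children})\rfloor$. Keep the class with the most leaves, and call its value $e_i$. Delete the other nodes at this depth, along with their descendants and any ancestors left without children. Trim each retained node to exactly $2^{e_i}$ children.

The subtrees rooted at depth $i$ already have equal sizes, so this step retains at least a fraction $1/(2r+2)$ of the leaves. Later steps preserve the branching below depth $i-1$. We obtain $\cS'\subseteq\cS$ in which every node at depth $i-1$ has exactly $2^{e_i}$ children, and
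\[\sum_ie_i\ge\log|\cS|-r\log(2r+2).\]
Put $\eta_i=\max(0,e_i-\lceil4\log r\rceil)$. These numbers have the required sum.

Choose $g$ uniformly from $\cS'$, independently of $\mb R$. Let $g_i$ be its $i$-th row, and let $y_i$ consist of the first $\eta_i$ entries of $g_i\mb R$. Condition on $g_1,\dots,g_{i-1}$. Then $g_i$ is uniform on $2^{e_i}$ rows. Two distinct rows give the same value of $y_i$ with probability $2^{-\eta_i}$ over $\mb R$. The collision probability of $y_i$, averaged over $\mb R$, is therefore at most $2^{-\eta_i}+2^{-e_i}$.

If $\eta_i>0$, the Cauchy--Schwarz inequality shows that $(\mb R,y_i)$ is within total variation distance
\[\tfrac12\sqrt{2^{\eta_i-e_i}}\le r^{-2}\]
of uniform. If $\eta_i=0$, the distance is zero.

The earlier values $y_1,\dots,y_{i-1}$ are functions of $\mb R$ and the rows on which we conditioned. So $(\mb R,y_1,\dots,y_i)$ is within $r^{-2}$ of the distribution in which $y_i$ is replaced by independent uniform bits. Summing over $i$, the tuple $(\mb R,y_1,\dots,y_r)$ is within $1/r$ of uniform.

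Its support therefore contains at least a fraction $1-1/r$ of all tuples. Every tuple in the support is realized by some $g\in\cS'$, which proves the lemma.\qed

\end{document}
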